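\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact birth of nonlinear massive gravity between two branes and its
relation to nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that nonlinear massive gravity originates in a system of
branes joined by wormholes, and that compactification turns it into nonlinear
electrodynamics. We give an exact realization of this picture. Two branes bound
a slab of Lovelock gravity of fixed proper length. When the bulk theory is
Chern-Simons gravity, we solve its equations in the thin-slab limit and obtain
the ghost-free de Rham-Gabadadze-Tolley (dRGT) potential to all orders, with
coefficients in closed form. No discretization, mode truncation or adjusted
boundary condition is needed. We also prove the converse: around a
nondegenerate background every Lovelock theory matches a dRGT potential through
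cubic order, but only Chern-Simons gravity matches it exactly. Every dRGT
potential on a $p$-brane can be built from $p$ compactified slabs. Finally,
reducing the same bulk on a circle gives a nonlinear electrodynamics whose
Lagrangian is fixed by the derivative of the graviton potential with respect to
the brane separation.
\end{abstract}

\maketitle

\section{Introduction}

The dRGT theory \cite{drgt} gives the graviton a mass through a potential built
from the matrix $\sqrt{g^{-1}f}$. This theory and its bimetric extension are
free of the Boulware-Deser ghost \cite{hr}, and there have been many attempts to
derive their special potential from an extra dimension. Einstein gravity between
two branes, with frozen radion, gives a potential that depends on
$\ln(g^{-1}f)$ instead \cite{dk}. The model with an auxiliary extra dimension
\cite{aux} has the ghost-free form through cubic order \cite{cubic}, but its
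exact solution shows a ghost at quartic order \cite{exact}. This can be repaired
by adjusting the boundary condition order by order, whereas adding a
Gauss-Bonnet term was found to help little \cite{bm}. In another approach, the
dRGT terms appear when the extra dimension is replaced by a lattice, with
coefficients that depend on the discretization \cite{dec}. A gradient expansion
of the continuous two-brane model gives the Fierz-Pauli term at leading order
\cite{yt}. Five-dimensional Chern-Simons theory on an interval was considered in
\cite{tor}. There a prescribed mode expansion is inserted in the action, the
reference frame comes from a component of the connection, and dRGT terms are
read off for the zero mode without eliminating the other modes. An exact link
with radial evolution is known for two-dimensional branes \cite{fre}, where the
graviton does not propagate.

Sepehri and Ali \cite{sa} suggested a wider picture, in which $p$ wormholes
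attached to a $p$-brane generate massive gravity and Lovelock terms, and
compactification converts these into nonlinear electrodynamics. Their argument
uses formal identifications, such as that of a two-form gauge field with the
metric, and does not derive the potential from the field equations. We do not
use those identifications.

The question is therefore whether some covariant theory on a continuous extra
dimension yields the full dRGT potential when its bulk equations are solved.
Hassan and Rosen remarked that higher powers of the extrinsic curvature might
achieve this, but doubted that a geometric interpretation would survive
\cite{exact}. We answer the question for all Lovelock theories \cite{lov} on a
slab of fixed length. The potential arises if and only if the bulk is
Chern-Simons gravity \cite{cs}. The reason is that in this theory the vielbein
obeys a linear equation across the slab.

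The paper is arranged as follows. In section \ref{s2} we solve the Chern-Simons
slab and compute its potential. In section \ref{s3} we show that no other
Lovelock theory has this property. In section \ref{s4} we compactify, and obtain
all dRGT potentials and the associated electrodynamics. The last section
summarizes the results and their limits.

\section{Emergence of nonlinear massive gravity between two branes}\label{s2}

We first recall the action to be reproduced. For a matrix $M$, define $e_j(M)$
by $\det(1+uM)=\sum_j u^je_j(M)$. Ghost-free bigravity in $d$ dimensions is
\cite{drgt,hr}
\begin{equation}
S=S_g[g]+S_f[f]+\int d^dx\sqrt{-g}\,U,\qquad
U=\sum_{j=0}^d\beta_j\,e_j(X),\qquad X=\sqrt{g^{-1}f}. \label{bi}
\end{equation}
Here $S_g$ and $S_f$ are Einstein-Hilbert actions with tensions. Holding $f$
fixed gives massive gravity. Thus a dRGT potential is a symmetric function of
the eigenvalues of $X$ that is affine in each of them. We assume that $g^{-1}f$
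has no negative real eigenvalue and take the principal root. Then $X$ is real,
its eigenvalues have positive real part, and $gX$ is symmetric.

To write the bulk action, let $\langle\cdots\rangle$ denote the full contraction
of a tensor product with the generalized Kronecker delta, so that
$\langle M^j\rangle=j!\,e_j(M)$. In $\langle\cdots\rangle^A_B$ the delta carries
one more pair of indices, which is left free. Let $\mathcal R$ stand for
$\frac12R^{AB}{}_{CD}$, computed from a metric $G$ in $d+1$ dimensions. We take
\begin{equation}
S=\int d^{d+1}x\sqrt{-G}\Big[\sum_{0\le 2k\le d}\alpha_k\langle\mathcal R^k\rangle
+\chi\big((\nabla\phi)^2-1\big)\Big]+S_{\rm bdy}+S_g[g]+S_f[f]. \label{act}
\end{equation}
The two boundaries are the branes, with induced metrics $g$ and $f$. On them we
impose $\phi=0$ and $\phi=L$. The multiplier $\chi$ enforces a spacelike version
of the mimetic constraint \cite{mim} and fixes the proper distance between the
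branes. This is a covariant form of the frozen lapse of \cite{dk,aux,dec}. The
term $S_{\rm bdy}$ is the standard Gibbons-Hawking-Myers term \cite{myers}. It is
odd in the extrinsic curvature. When it is included, the variation of the
Lovelock action at fixed $g$ and $f$ is
\begin{equation}
\frac12\int d^{d+1}x\sqrt{-G}\,\mathcal E^{AB}\delta G_{AB},\qquad
\mathcal E^A_B=\sum_k\alpha_k\langle\mathcal R^k\rangle^A_B. \label{var}
\end{equation}

Taking $y=\phi$ and carrying the brane coordinates along $\nabla\phi$, we have
\begin{equation}
ds^2=dy^2+\gamma_{\mu\nu}(x,y)dx^\mu dx^\nu,\qquad
K=\tfrac12\gamma^{-1}\dot\gamma,\qquad Q=\dot K+K^2,
\end{equation}
where a dot is $\partial_y$, $\gamma(0)=g$ and $\gamma(L)=f$. Inside a bracket,
the tangential part of $\mathcal R$ is $r-KK$, where $r$ is half the Riemann
tensor of $\gamma$. Also $R^{\mu y}{}_{\nu y}=-Q^\mu_\nu$. The components with
one index $y$ are given by the Codazzi tensor $\nabla_{[\rho}K^\mu_{\sigma]}$.

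In the bulk it is enough to solve $\mathcal E^\mu_\nu=0$. Indeed, the $yy$
equation determines $\chi$. The Bianchi identity gives
$\partial_y(\sqrt{-\gamma}\,\mathcal E^y_\mu)=0$. At $y=0$, $\mathcal E^y_\mu$ is
proportional to the divergence of the momentum conjugate to $\gamma$, which
vanishes by the junction condition and the covariance of $S_g$. The equation of
$\phi$ is then the remaining component of the Bianchi identity.

To express the action through $\gamma$, replace $dy^2$ by $N^2dy^2$ with $N$
constant. The Lovelock action with its boundary term contains only odd powers of
$N$. By (\ref{var}), its $N$-derivative has the density
$\sqrt{-\gamma}\sum_k\alpha_k\langle(r-KK/N^2)^k\rangle$. Integrating and
setting $N=1$, we recover the first-order form of \cite{tz}:
\begin{equation}
S_{\rm slab}=\int d^dx\,dy\sqrt{-\gamma}\sum_k\alpha_k\sum_{j=0}^k
\binom kj\frac{(-1)^j}{1-2j}\langle r^{k-j}K^{2j}\rangle. \label{first}
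\end{equation}
The thin-slab limit is defined by $y\to\epsilon y$, $L\to\epsilon L$ and
$\alpha_k\to\epsilon^{2k-1}\alpha_k$, with $S_g$ and $S_f$ fixed. Each term of
(\ref{first}) is multiplied by $\epsilon^{2(k-j)}$, so at $\epsilon=0$ we are
left with
\begin{equation}
S_0=\int d^dx\,dy\sqrt{-\gamma}\sum_k\frac{c_k}{1-2k}\,e_{2k}(K),\qquad
c_k=(-1)^k(2k)!\,\alpha_k. \label{thin}
\end{equation}
This limit does not require $f$ to be close to $g$. Since $S_0$ has no
$x$-derivatives, $\gamma$ is eliminated separately at each $x$. We define the
\emph{potential} $U$ by writing the on-shell value of $S_0$ as
$\int d^dx\sqrt{-g}\,U$. For $x$-independent fields, (\ref{first}) and
(\ref{thin}) have the same value and the same field equations at any thickness.
If only $\alpha_1$ is nonzero, (\ref{thin}) is the model of \cite{aux}.

Chern-Simons gravity is the case
\begin{equation}
d=2n,\qquad \alpha_k=\alpha_n\binom nk(2n-2k)!\,\lambda^{n-k},\qquad
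\alpha_n\neq0. \label{csc}
\end{equation}
Its maximally symmetric vacuum has curvature $-\lambda$, and $\lambda$ may be
any real number. The thin-slab scaling preserves (\ref{csc}) and keeps
$\lambda L^2$ fixed. An equivalent form of (\ref{csc}) is
\begin{equation}
(2k+1)\,c_k+\lambda\,(d-1-2k)\,c_{k+1}=0,\qquad 0\le 2k\le d-1. \label{rec}
\end{equation}
Put
\begin{equation}
s(y)=\frac{\sinh(\sqrt\lambda\,y)}{\sqrt\lambda},\qquad s=s(L),\qquad
z=\cosh(\sqrt\lambda\,L),
\end{equation}
so that $z^2-\lambda s^2=1$. Our first result is the following.

\medskip
\emph{Assume (\ref{csc}) and $\lambda L^2>-\pi^2$. Then the bulk equations of
(\ref{thin}) with boundary values $g$ and $f$ are solved by}
\begin{equation}
\gamma=g\,Y^2,\qquad Y=\frac{s(L-y)+s(y)X}{s}. \label{sol}
\end{equation}
\emph{The potential is exactly $U=\sum_j\beta_je_j(X)$, where $\beta_0=\beta_d$
and, for $1\le j\le d$,}
\begin{equation}
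\beta_j=\frac{(-1)^{j-1}c_n}{(d-1)\,s^{d-1}}\sum_{0\le2m\le j-1}\binom{j-1}{2m}
\frac{(2m-1)!!\,(d-2m-3)!!}{(d-3)!!}\,(1-z^2)^m z^{j-1-2m}. \label{beta}
\end{equation}
\medskip

Here $(-1)!!=1$. To prove the statement, note that in $2n+1$ dimensions,
contracting $2n-2k$ index pairs of the delta of rank $2n+1$ gives $(2n-2k)!$
times the delta of rank $2k+1$. Hence (\ref{csc}) implies
$\mathcal E^A_B=\alpha_n\langle(\mathcal R+\lambda\mathbf{11})^n\rangle^A_B$,
where $\mathbf 1$ is the identity matrix. This delta has maximal rank. In
$\mathcal E^\mu_\nu$ the index $y$ must therefore occur exactly once as an upper
and once as a lower index of the curvature factors. If both occurrences are in
the same factor, that factor gives $2(\lambda-Q)$. Otherwise we get two Codazzi
tensors. Thus
\begin{equation}
\mathcal E^\mu_\nu=2n\alpha_n\big\langle(r-KK+\lambda\mathbf{11})^{n-1}
(\lambda-Q)\big\rangle^\mu_\nu
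+(\text{terms quadratic in the Codazzi tensor}). \label{fact}
\end{equation}
The equations of (\ref{thin}) follow by dropping $r$ and the Codazzi tensor.
They are satisfied whenever $Q=\lambda$.

For $0\le y\le L$, the numbers $s(y)$ and $s(L-y)$ are nonnegative and not both
zero. So $Y$ is invertible, and $\gamma=Y^TgY$ is a Lorentzian metric with the
required boundary values. All the matrices $Y(y)$ commute. Hence
$K=Y^{-1}\dot Y$ and $Q=Y^{-1}\ddot Y=\lambda$, and (\ref{sol}) is a solution.

It is also the only nondegenerate solution, up to the choice of square root.
Suppose that the linear map acting on $\lambda-Q$ in (\ref{fact}) is invertible
along a solution, so that $Q=\lambda$. Define $Y$ by $\dot Y=YK$ and $Y(0)=1$.
Then $Y^{-T}\gamma Y^{-1}$ is constant, so $\gamma=Y^TgY$. Also
$\ddot Y=YQ=\lambda Y$, so $Y=\dot s(y)+s(y)K(0)$ and $gY$ is symmetric.
Therefore $Y(L)^2=g^{-1}f$, and $\gamma$ has the form (\ref{sol}).

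We now evaluate the action. Writing $[u^j]$ for the coefficient of $u^j$, we
have
\begin{equation}
U=\int_0^Ldy\sum_k\frac{c_k}{1-2k}\,[u^{2k}]\det(Y+u\dot Y).
\end{equation}
The matrix $Y+u\dot Y$ equals $\mu+\nu X$ with scalars $\mu,\nu$ that do not
depend on $X$, and $\det(\mu+\nu X)=\sum_j\mu^{d-j}\nu^je_j(X)$. So $U$ is a dRGT
potential.

To find its coefficients, take $X={\rm diag}(x_i)$ and $Y={\rm diag}(a_i)$. Then
$a_i(L)=x_i$ and $\dot a_i(L)=(zx_i-1)/s$. The derivative of the on-shell action
with respect to $x_1$ is the momentum at $y=L$:
\begin{equation}
\frac{\partial U}{\partial x_1}=-\sum_{k=1}^n\frac{c_k}{2k-1}\,[u^{2k-1}]
\prod_{i=2}^d\Big[x_i\Big(1+\frac{uz}{s}\Big)-\frac us\Big].
\end{equation}
The coefficient of $x_2\cdots x_j$ is $\beta_j$. With $k=n-m$, this gives
\begin{equation}
\beta_j=(-1)^{j-1}\sum_{0\le 2m\le j-1}\frac{c_{n-m}}{d-2m-1}\binom{j-1}{2m}
z^{j-1-2m}s^{2m+1-d}.
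\end{equation}
By (\ref{rec}), $c_{n-m}=c_n(-\lambda)^m(2m-1)!!\,(d-2m-1)!!/(d-1)!!$. Using
$-\lambda s^2=1-z^2$, we obtain (\ref{beta}). The reflection $y\to L-y$ exchanges
$g$ and $f$, so $\beta_j=\beta_{d-j}$. This completes the proof.

As an example, take three-branes and $\lambda=\ell^{-2}$. The bulk Lagrangian is
$\frac12M_5^3\big(R+6\ell^{-2}+\frac14\ell^2\mathcal L_{\rm GB}\big)$, where
$\mathcal L_{\rm GB}$ is the Gauss-Bonnet term. We find
\begin{equation}
U=\frac{M_5^3}{\ell\sinh^3(L/\ell)}\Big[e_1(X)-z\,e_2(X)+e_3(X)
+z(2z^2-3)\big(1+e_4(X)\big)\Big],\qquad z=\cosh\frac L\ell. \label{five}
\end{equation}
Choose the two tensions so that $g=f=\eta$ is a solution. The bulk metric is then
\begin{equation}
ds^2=dy^2+\frac{\cosh^2[(y-L/2)/\ell]}{\cosh^2(L/2\ell)}\,
\eta_{\mu\nu}dx^\mu dx^\nu .
\end{equation}
This is a wormhole with its throat midway between the branes. Unlike the vacuum
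wormholes known at the same couplings \cite{dot}, it has flat sections and is
supported by the stress $\chi$. If the branes have Planck masses $M_g$ and $M_f$,
the graviton mass of bigravity \cite{mass} is
\begin{equation}
m^2=-(\beta_1+2\beta_2+\beta_3)\Big(\frac1{M_g^2}+\frac1{M_f^2}\Big)
=\frac{2M_5^3\,(z-1)}{\ell\sinh^3(L/\ell)}
\Big(\frac1{M_g^2}+\frac1{M_f^2}\Big)>0 .
\end{equation}

Equation (\ref{fact}) also has a consequence at finite thickness. Consider a
background $\gamma=a^2\eta$ with $\ddot a=\lambda a$ and
$\dot a^2\ne\lambda a^2$, and an arbitrary perturbation
$\delta\gamma_{\mu\nu}=2a\,\xi_{\mu\nu}(x,y)$. The linearization of (\ref{fact})
is a nonzero multiple of ${\rm tr}(\delta Q)\,\mathbf 1-\delta Q$. Hence
$\delta Q=0$, which means $\ddot\xi_{\mu\nu}=\lambda\xi_{\mu\nu}$. Every linear
perturbation of $\gamma$ is thus fixed by its values on the two branes, with the
same two profiles for all momenta. There is no Kaluza-Klein tower to truncate.

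\section{Uniqueness of the Chern-Simons bulk among Lovelock theories}\label{s3}

So far we have shown that the couplings (\ref{csc}) are sufficient. We now show
that they are necessary. Let $d\ge3$ and let the $\alpha_k$ be arbitrary. Define
\begin{equation}
A(H)=\sum_kc_k\binom{d-1}{2k}H^{2k},\qquad
B(H)=\sum_{k\ge1}\frac{c_k}{2k-1}\binom{d-2}{2k-2}H^{2k-2},\qquad
q(H)=-\frac{A(H)}{(d-1)B(H)}.
\end{equation}
Take any bulk solution $\gamma=a(y)^2\eta$ with $a>0$, $a(0)=1$ and $a(L)=\rho$,
and put $H=\dot a/a$. We call it \emph{nondegenerate} if $B(H(y))\neq0$ on
$[0,L]$. This says that the linearized bulk equation is of second order in $y$
everywhere, and it always holds in Einstein gravity. Put
\begin{equation}
w=a^dB(H),\qquad Z=\int_0^L\frac{dy}{w},\qquad
\tau(y)=\frac1Z\int_0^y\frac{dy'}{w},
\end{equation}
and let $h(\tau)$ solve $h_{\tau\tau}=q''(H)$ with $h(0)=h(1)=0$. Our second
result concerns the branch of solutions through this background, at a single
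fixed value of $L$.

\medskip
\emph{Around a nondegenerate solution, take $X={\rm diag}\big(\rho(1+t_i)\big)$.
Then $U$ agrees with a dRGT potential through third order in $t$. The coefficient
of $t_1^2t_2^2$, which vanishes for every dRGT potential, is}
\begin{equation}
\kappa=-\frac{1}{2(d-1)(d-2)\,Z}\int_0^1h_\tau^2\,d\tau. \label{kappa}
\end{equation}
\emph{The function $U$ is a dRGT potential in a neighbourhood of $t=0$ if and
only if $d$ is even and the couplings have the Chern-Simons form (\ref{csc}).}
\medskip

For the proof, take $\gamma={\rm diag}(-a_1^2,a_2^2,\dots,a_d^2)$. The
off-diagonal equations hold by reflection symmetry, and (\ref{thin}) becomes
\begin{equation}
I[a_1,\dots,a_d]=\int_0^Ldy\sum_k\frac{c_k}{1-2k}\,[u^{2k}]
\prod_{i=1}^d(a_i+u\dot a_i). \label{I}
\end{equation}
This functional is symmetric, and linear in each $a_i$. Its variation with
respect to $a_1$ is
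\begin{equation}
E(a_2,\dots,a_d)=\sum_kc_k\Big\{[u^{2k}]\prod_{i\ge2}(a_i+u\dot a_i)
+\frac1{2k-1}\sum_{i\ge2}\ddot a_i\,[u^{2k-2}]
\prod_{l\ge2,\ l\ne i}(a_l+u\dot a_l)\Big\}.
\end{equation}
We regard $E$ as a symmetric multilinear form in the triples
$(a_i,\dot a_i,\ddot a_i)$. On $d-1$ copies of a triple $(1,H,q)$ it equals
$A+(d-1)qB$. So $\mathbf v(H)=(1,H,q(H))$ satisfies
$E(\mathbf v,\dots,\mathbf v)=0$ identically in $H$, and the triple of the
background is $a\mathbf v(H)$. Differentiating this identity once and twice with
respect to $H$, we get
\begin{equation}
E(\mathbf v',\mathbf v,\dots,\mathbf v)=0,\qquad
E(\mathbf v',\mathbf v',\mathbf v,\dots,\mathbf v)=-\frac{q''B}{d-2}.
\label{vv}
\end{equation}

Next, consider the operator $\mathcal D\xi=E(\xi,a,\dots,a)$. It has leading
coefficient $a^{d-2}B$, it annihilates $a$, and it is formally self-adjoint
because $I$ is symmetric. These three facts give
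\begin{equation}
\mathcal D\xi=\frac1a\,\partial_y\Big(w\,\partial_y\frac\xi a\Big)
=\frac{1}{awZ^2}\,\partial_\tau^2\Big(\frac\xi a\Big). \label{D}
\end{equation}
In particular, $\mathcal D$ is invertible on functions that vanish at both ends.
The linearized equations are $\sum_{l\ne i}\mathcal D\,\delta a_l=0$, and the
matrix with entries $1-\delta_{il}$ is invertible. By the implicit function
theorem, for small $t$ there is a unique nearby solution with $a_i(0)=1$ and
$a_i(L)=\rho(1+t_i)$, and it is analytic in $t$.

From now on let $\xi=a\tau$, which solves $\mathcal D\xi=0$ with $\xi(0)=0$ and
$\xi(L)=\rho$. The kernel of the linear form $E(\cdot,\mathbf v,\dots,\mathbf v)$
is spanned by $\mathbf v$ and $\mathbf v'$. Hence the triple of $\xi$ is
$\xi\mathbf v+a\dot\tau\,\mathbf v'$. Equations (\ref{vv}) and (\ref{D}) then give
\begin{equation}
J\equiv E(\xi,\xi,a,\dots,a)=-\frac{q''(H)}{(d-2)\,awZ^2}=\mathcal D\psi,\qquad
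\psi=-\frac{a\,h}{d-2}.
\end{equation}

Write the exact solution as $a_i=a+t_i\xi+\zeta_i$, where $\zeta_i$ vanishes at
both ends. Let $T_i$ be the second elementary symmetric polynomial of the $t_l$
with $l\ne i$. The field equations read
$\sum_{l\ne i}\mathcal D\zeta_l=-T_iJ+O(t^3)$, so
\begin{equation}
\zeta_i=\Big(T_i-\frac1{d-1}\sum_lT_l\Big)\psi+O(t^3).
\end{equation}
Through fourth order, the part of $I$ linear in $\zeta$ is
$\sum_iT_i\int\zeta_iJ\,dy$. By the field equations, the part quadratic in
$\zeta$ is minus one half of this. Integration by parts gives
$\int\psi J\,dy=-(d-2)^{-2}Z^{-1}\int h_\tau^2\,d\tau$. Therefore
\begin{equation}
U=I[a+t_1\xi,\dots,a+t_d\xi]
-\frac{\int_0^1h_\tau^2\,d\tau}{2(d-2)^2Z}
\Big[\sum_iT_i^2-\frac1{d-1}\Big(\sum_iT_i\Big)^2\Big]+O(t^5).
\end{equation}
The first term is symmetric and affine in each $t_i$, so it is a dRGT potential.
In the square bracket, the coefficient of $t_1^2t_2^2$ is
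$(d-2)-(d-2)^2/(d-1)=(d-2)/(d-1)$. This proves (\ref{kappa}).

Suppose now that $U$ is a dRGT potential near $t=0$. For each $\rho'$ close to
$\rho$, the nearby solution with $X=\rho'\mathbf 1$ is nondegenerate, and it is
isotropic by uniqueness. Its coefficient $\kappa$ must vanish. Since
(\ref{kappa}) is the integral of a square, $h=0$, and so $q''(H(y))=0$ for all
$y$. By the mean value theorem, $H(y)=L^{-1}\ln\rho'$ at some point. As $\rho'$
varies, we conclude that $q''$ vanishes on an interval. But $q$ is an even
rational function, so it equals a constant $\lambda$.

The coefficient of $H^{2k}$ in $A+(d-1)\lambda B=0$ is the relation (\ref{rec}).
If $d$ is odd, the case $2k=d-1$ forces the highest coupling to vanish. All the
$c_k$ then vanish, which contradicts $B\neq0$. If $d$ is even, we obtain
(\ref{csc}). Conversely, (\ref{csc}) gives $\ddot a=\lambda a$, and positivity of
$a$ on $[0,L]$ requires $\lambda L^2>-\pi^2$. The nearby solutions are then those
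of section \ref{s2}. This completes the proof.

Formula (\ref{kappa}) accounts for the earlier negative results. In Einstein
gravity $q''=-(d-2)$ for any cosmological constant, so
\begin{equation}
\kappa=-\frac{d-2}{24(d-1)Z}\neq0
\end{equation}
on every warped background. In the model of \cite{aux} we have $d=4$, $c_0=0$ and
$a=1$, and the coefficient of $t_1t_2$ is $-1/Z$. The ratio of $\kappa$ to this
coefficient is $1/36$, in agreement with the exact solution of \cite{exact}.
Adding a Gauss-Bonnet term gives $q=-3c_1H^2/(3c_1+c_2H^2)$, so $q''(0)=-2$ for
every $c_2$. This is consistent with \cite{bm}. The obstruction is removed to all
orders only when the bulk cosmological constant is tuned together with the
Gauss-Bonnet coupling.

\section{Reaching all potentials and nonlinear electrodynamics by
compactification}\label{s4}

A single slab gives potentials with $\beta_j=\beta_{d-j}$. Compactification
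removes this restriction, and gives a precise form to the suggestion of \cite{sa}
that $p$ connections build up the nonlinear gravity of a $p$-brane.

\medskip
\emph{Let $d\ge2p$ be even. For all but finitely many $z>-1$, every dRGT
potential in $p+1$ dimensions is produced by the brane tensions and at most $p$
Chern-Simons slabs of dimension $d+1$, each compactified on a torus.}
\medskip

In particular, eleven-dimensional slabs suffice for $p\le5$. To see this, wrap
$l=d-p-1$ directions on a flat torus. Hold its metric fixed at both ends of the
slab, with unit volume at $y=0$ and all lengths multiplied by $\varrho>0$ at
$y=L$. This replaces $X$ by $X\oplus\varrho\mathbf 1_l$. The potential in $p+1$
dimensions is then $\sum_jb_j(\varrho)e_j(X)$, where
\begin{equation}
b_j(\varrho)=\sum_{m=0}^l\binom lm\varrho^m\beta_{j+m}.
\end{equation}
The tensions adjust $b_0$ and $b_{p+1}$ freely, so only $b_1,\dots,b_p$ matter.

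We claim that the matrix $(\beta_{j+m})$, with $1\le j\le p$ and $0\le m\le l$,
has rank $p$ for all but finitely many $z$. Up to a common factor, its entries
are polynomials in $z$. It is therefore enough to check the rank at $z=0$. There
(\ref{beta}) shows that, up to a common factor,
\begin{equation}
\beta_{j+m}=\mathbb E\big[\,u^{p-j}v^{j-1}\cdot u^{l-m}v^m\,\big],
\end{equation}
where $u$ and $v$ are independent standard Gaussian variables. A linear relation
among the rows would give a homogeneous polynomial $W(u,v)$ of degree $p-1$ that
is orthogonal to all homogeneous polynomials of degree $l$. One of these is
$(u^2+v^2)^{d/2-p}\,W$, so $W=0$. This proves the claim.

Hence the vectors $(b_1(\varrho),\dots,b_p(\varrho))$ with $\varrho>0$ span
$\mathbb R^p$, and we can choose $p$ values of $\varrho$ that give a basis. Join
the two branes by one slab for each value. The actions add, and each slab has its
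own overall coupling $\alpha_n$, which may have either sign. Every choice of
$b_1,\dots,b_p$ is obtained in this way.

We turn to electrodynamics. Close the direction $y$ into a circle of fixed length
$L$, with no branes, and take $y$-independent fields:
\begin{equation}
ds^2=g_{\mu\nu}dx^\mu dx^\nu+b^2(dy+\mathcal A_\mu dx^\mu)^2,\qquad
F=d\mathcal A .
\end{equation}
The constant $b$ will be set to one. A component of the graviton has now become a
photon. Such reductions of Euler densities, and the Gauss-Bonnet case in
particular, are well known \cite{mh}. We need the self-interactions of the photon
at all orders. They are governed by the polynomial
\begin{equation}
\mathcal P(M)=\sum_kc_k\,e_{2k}(M).
\end{equation}

\medskip
\emph{For any Lovelock couplings, the curvature-independent part of the reduced
Lagrangian per unit length is $\mathcal L_F=\mathcal P(F/2)$, where $F$ is the
matrix $F^\mu{}_\nu$. For Chern-Simons couplings it is determined by the graviton
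potential of section \ref{s2}:}
\begin{equation}
\mathcal L_F=\frac{\partial U}{\partial L}\bigg|_{X=z+sF/2}. \label{link}
\end{equation}
\medskip

The derivative is taken at fixed $X$ and $\alpha_k$, before the substitution. To
prove this, we use O'Neill's formula \cite{on} for the curvature components
orthogonal to the circle:
\begin{equation}
R^{\mu\nu}{}_{\rho\sigma}[G]=R^{\mu\nu}{}_{\rho\sigma}[g]
-\frac{b^2}{4}\big(2F^{\mu\nu}F_{\rho\sigma}+F^\mu{}_\rho F^\nu{}_\sigma
-F^\mu{}_\sigma F^\nu{}_\rho\big).
\end{equation}
Inside a bracket, this part of $\mathcal R$ is $r-b^2\Phi$, where $r$ now refers
to $g$ and $\Phi=\frac14(F^{\mu\nu}F_{\rho\sigma}+F^\mu{}_\rho F^\nu{}_\sigma)$.
The reduced Lagrangian is a polynomial in $b$ that vanishes at $b=0$. By
(\ref{var}), its $b$-derivative per unit length is
$\sum_k\alpha_k\langle(r-b^2\Phi)^k\rangle$, up to a total derivative.
Integrating from $0$ to $1$, we get
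\begin{equation}
S=L\int d^dx\sqrt{-g}\sum_k\alpha_k\sum_{j=0}^k\binom kj\frac{(-1)^j}{2j+1}
\langle r^{k-j}\Phi^j\rangle .
\end{equation}
The terms with $j=k$ add up to $\mathcal P(F/2)$, provided that
\begin{equation}
\langle\Phi^k\rangle=(2k+1)!\,e_{2k}(F/2). \label{comb}
\end{equation}

This is a polynomial identity, so we may check it in Euclidean signature. Both
sides are sums over principal submatrices of $F$ of size $2k$. We may therefore
take $d=2k$ and bring $F$ to $2\times2$ blocks with entries $\pm f_i$. Introduce
two sets of anticommuting variables $\theta^\mu$ and $\vartheta^\mu$, with the two
sets commuting with each other. The elements
\begin{equation}
\sigma=F_{\mu\nu}\theta^\mu\theta^\nu,\qquad
\tilde\sigma=F_{\mu\nu}\vartheta^\mu\vartheta^\nu,\qquad
\omega=F_{\mu\nu}\theta^\mu\vartheta^\nu
\end{equation}
commute, and $4^k\langle\Phi^k\rangle$ is the coefficient of
$\theta^1\cdots\theta^{2k}\vartheta^1\cdots\vartheta^{2k}$ in
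$(\sigma\tilde\sigma+\omega^2)^k$. In $\exp(u\sigma+v\tilde\sigma+t\omega)$, each
block contributes a factor $(4uv+t^2)f_i^2$ to the coefficient of this monomial.
That coefficient is thus $(4uv+t^2)^k\det F$. Reading off the coefficient for each
$(\sigma\tilde\sigma)^m\omega^{2k-2m}$ and summing, we find
\begin{equation}
4^k\langle\Phi^k\rangle=\det F\sum_{m=0}^k\binom km^2(m!)^2(2k-2m)!\,4^m
=(k!)^2\det F\sum_{m=0}^k4^m\binom{2k-2m}{k-m}.
\end{equation}
The last sum is $[x^k](1-4x)^{-3/2}=(2k+1)!/(k!)^2$. This proves (\ref{comb}).

Finally, apply the Hamilton-Jacobi equation to (\ref{I}). The derivative
$\partial U/\partial L$ is minus the conserved energy, and so equals
$\sum_kc_k[u^{2k}]\prod_i(a_i+u\dot a_i)$. At $y=0$ the solution (\ref{sol}) has
$a_i=1$ and $\dot a_i=(x_i-z)/s$. Hence
\begin{equation}
\frac{\partial U}{\partial L}=\mathcal P\Big(\frac{X-z}{s}\Big).
\end{equation}
Both sides are polynomials in $X$ that are invariant under conjugation, so the
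identity extends from diagonal matrices to all matrices. Setting $X=z+sF/2$ gives
(\ref{link}).

For example, the potential (\ref{five}) corresponds to
\begin{equation}
\mathcal L_F=\frac{M_5^3}{2}\Big[\frac6{\ell^2}-\frac14F_{\mu\nu}F^{\mu\nu}
+\frac{3\ell^2}{8}\det(F^\mu{}_\nu)\Big].
\end{equation}
In general, $e_{2k}(F)$ is proportional to the squared norm of
$F\wedge\cdots\wedge F$. These are the terms anticipated in \cite{sa} and studied
as quasi-topological electromagnetism in \cite{qt}, and (\ref{link}) fixes all
their coefficients. This relation differs from that of \cite{frw}, where photon
interactions arise from the exchange of a massive graviton.

\section{Summary and Discussion}

We have shown that a slab of Chern-Simons gravity of fixed length generates the
dRGT potential between its boundaries to all orders, with the coefficients
(\ref{beta}). The square root $\sqrt{g^{-1}f}$ is not put in by hand. It appears
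because the bulk equations reduce to $\ddot Y=\lambda Y$. For any Lovelock theory,
the first departure from the dRGT form is measured by the integral of a square,
equation (\ref{kappa}), and this singles out the Chern-Simons couplings.
Compactified slabs give every dRGT potential, and a circle gives the nonlinear
electrodynamics (\ref{link}).

These results are classical and have three limits. First, the separation of the
branes and the sizes of the compact directions are held fixed. If $L$ is varied,
there is an additional equation $\partial U/\partial L=0$, and eliminating $L$
need not preserve the dRGT form. Second, the bigravity action is obtained at
$\epsilon=0$. At finite thickness the potential is unchanged, but (\ref{first})
contains derivative couplings of order $\epsilon^2$. We do not claim that these
are ghost-free, or that the slab is an ultraviolet completion. Third, we have not
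embedded the construction in M-theory. A relation between M-theory and
eleven-dimensional Chern-Simons supergravity has been conjectured \cite{hor}, but
none of our arguments depends on it.

\end{document}
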